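# Two folds suffice: a short proof that the typical Lebesgue measure-preserving interval map is weakly mixing and leo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok and Troubetzkoy proved that the typical continuous interval map preserving Lebesgue measure is weakly mixing and locally eventually onto. We give a one-page proof. We compose an arbitrary map with two fine zigzags on mismatched grids. The transfer operator of the composition converges strongly to a strict contraction, and Baire's theorem does the rest. No piecewise affine approximation, Markov partition or structure theory of interval maps is needed. We also give short proofs of the other typicality and density theorems announced in their introduction.

## 1. Introduction

Let $I=[0,1]$ and let $\lambda$ be Lebesgue measure. Let $\mathcal C$ be the space of continuous $\lambda$-preserving maps $I\to I$, with the uniform metric $\rho$. It is closed under composition. It is complete, because the identities $\int u\circ f=\int u$ for continuous $u$ pass to uniform limits. A property is *typical* if it holds on a dense $G_\delta$ subset of $\mathcal C$.

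A map $f\in\mathcal C$ is *strongly mixing* if $|\lambda(A\cap f^{-k}B)-\lambda(A)\lambda(B)|\to0$ for all Borel sets $A,B$. It is *weakly mixing* if this holds in the Cesàro sense. It is *leo* (locally eventually onto) if every nondegenerate interval is mapped onto $I$ by some iterate. A *knot point* is a point of $(0,1)$ where both upper Dini derivatives are $+\infty$ and both lower ones are $-\infty$.

The results of Bobok and Troubetzkoy [BT] are as follows. They quote item (iv) from Bobok [Bo] and item (vii) from Schmeling and Winkler [SW].

**Theorem A.** *The typical $f\in\mathcal C$*

- (i) *is weakly mixing;*
- (ii) *is leo;*
- (iii) *has the periodic specification property;*
- (iv) *has a knot point at almost every point;*
- (v) *maps a null set onto $I$;*
- (vi) *has infinite topological entropy;*
- (vii) *has a graph of Hausdorff and lower box dimension $1$ and upper box dimension $2$.*

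**Theorem B.** *In $\mathcal C$,*

- (a) *the strongly mixing maps are dense;*
- (b) *the strongly mixing maps form a set of first category;*
- (c) *for each $c\in(0,\infty]$, the maps of metric entropy $c$ are dense.*

### Previous proofs

The central statements are A(i) and A(ii). In [BT] they are obtained by category arguments from the following chain.

1. Piecewise affine maps are dense in $\mathcal C$ [Bo].
2. These can be perturbed to leo maps, using the Barge–Martin structure theorem [BM].
3. These in turn can be perturbed to leo Markov maps.
4. Such maps are isomorphic to mixing Markov shifts.

The survey [S] by Bobok, Činč, Oprocha and Troubetzkoy keeps the density of piecewise affine leo Markov maps as a main tool. In [R] the same authors treat the circle. There they deduce exactness of piecewise smooth topologically mixing maps from Bowen's theorems and Bernoulli theory, which gives an alternative to steps 3 and 4. In [D] they strengthen (ii) and (iii) from "typical" to "true on an open dense set", a strengthening I do not reprove. That paper takes the density of piecewise affine leo maps from [BT].

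In [BT], item (iii) rests on Blokh's specification theorem [Bl], and the argument for B(b) uses a conjugacy theorem of Block and Coven.

### What is new

The new contribution is the proof. Every proof of A(i) that I know first constructs a dense family of piecewise monotone mixing maps. Here all four steps above are replaced by Lemma 1, which applies directly to an arbitrary $f\in\mathcal C$. Its proof uses only Riemann sums and two orthogonal projections.

The complete proof of A(i) and A(ii) is Sections 2 and 3. The same lemma gives B(a). Specification is proved directly, without Blokh's theorem.

No result of the papers above is assumed. Besides Baire's theorem and basic analysis, we use three classical facts, each stated where it is needed:

- the spectral characterization of weak mixing;
- Hall's marriage theorem, for B(b) and B(c) only;
- Rokhlin's entropy formula, for B(c) only.

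Several ideas are borrowed. Composing with a zigzag is the "regular window perturbation" of [BT]. The $G_\delta$ description of weak mixing is due to Halmos [H]. Approximating Markov operators by transformations, in the weak operator topology, goes back to Brown [Br]. The point here is that for non-invertible zigzags the transfer operators converge *strongly*, so the limit passes through products and powers. Excluding mixing by periodic approximation is due to Rokhlin [Ro], and the use of Hall's theorem is due to Lax [L].

## 2. The folding lemma

Write $|J|$ for the length of an interval $J$, and $\omega_f$ for the modulus of continuity of $f$. Since $J\subset f^{-1}(f(J))$, every $f\in\mathcal C$ satisfies

$$|f(J)|\ge |J|. \tag{1}$$

In particular $f$ is onto.

Let $H$ be the space of complex $L^2(\lambda)$ functions of mean zero. For $f\in \mathcal C$, the map $u\mapsto u\circ f$ is an isometry of $H$. Its adjoint is the *transfer operator* $P_f$. Thus

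$$\langle u\circ f,v\rangle=\langle u,P_fv\rangle,\qquad \|P_f\|\le1,\qquad P_{f\circ g}=P_fP_g .$$

For fixed $u$ and $k$, the map $f\mapsto u\circ f^k$ is continuous from $\mathcal C$ to $H$. This is clear for continuous $u$ and follows for all $u$ by density.

Cut $I$ into $n$ equal closed intervals, the *$n$-cells*. Let $E_n$ be the orthogonal projection of $H$ that replaces a function by its mean on each $n$-cell.

For odd $m$, define the *fold* $\varphi_{n,m}$ as follows. Cut each $n$-cell $A$ into $m$ equal *laps*. Map each lap affinely onto $A$, alternately increasing and decreasing, starting with an increasing lap. Then $\varphi_{n,m}$ fixes the endpoints of the cells, belongs to $\mathcal C$, and moves points by at most $1/n$. All limits in $m$ are taken over odd $m$.

**Lemma 1.** *Let $f\in\mathcal C$ and $n\ge2$, and put $g_m=f\circ\varphi_{n,m}\circ\varphi_{n+1,m}$. Then $\rho(f,g_m)\le\omega_f(2/n)$, and $P_{g_m}\to P_fE_nE_{n+1}$ strongly as $m\to\infty$. Moreover $\theta_n:=\|E_nE_{n+1}\|<1$, and*

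$$\lim_{m\to\infty}\|P_{g_m}^k u\|\le\theta_n^k\|u\|\qquad(u\in H,\ k\ge1). \tag{2}$$

*Proof.* The two folds together move points by at most $2/n$, which gives the distance bound.

By change of variables, for almost every $y$ in an $n$-cell $A$,

$$P_{\varphi_{n,m}}u(y)=\frac1m\sum_{i=1}^m u(x_i),$$

where $x_i$ is the preimage of $y$ in the $i$-th lap of $A$. This is a Riemann sum for the mean of $u$ on $A$. So $P_{\varphi_{n,m}}u\to E_nu$ uniformly if $u$ is continuous. By density, the convergence holds in $H$ for every $u$.

Strong convergence of contractions passes to products, since

$$\|S_mT_mu-STu\|\le\|T_mu-Tu\|+\|(S_m-S)Tu\|.$$

Hence $P_{g_m}^k\to(P_fE_nE_{n+1})^k$ strongly for each $k$. This gives (2).

The operator $E_nE_{n+1}$ has finite rank, so it attains its norm at a unit vector $u$. Suppose that this norm is $1$. An orthogonal projection shortens every vector that it does not fix, so $u=E_{n+1}u=E_nu$. Thus $u$ is a step function whose jumps lie on both grids. The two grids have no common point in $(0,1)$, so $u$ is constant. Having mean zero, it vanishes, a contradiction. ∎

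## 3. Weak mixing and leo

We use the classical fact that a measure-preserving map, invertible or not, is weakly mixing if and only if $u\mapsto u\circ f$ has no eigenvector in $H$ [EW, Theorem 2.36].

**Proof of A(i).** Fix a sequence $(u_j)_{j\ge1}$ dense in the unit sphere of $H$. The sets

$$G_j=\{f\in\mathcal C:\ |\langle u_j\circ f^k,u_j\rangle|<\tfrac12\ \text{ for some }k\ge1\}$$

are open.

They are also dense. Given $f$, choose $n$ so that $\omega_f(2/n)$ is as small as desired, and then $k$ so that $\theta_n^k<\frac12$. By (2), for large $m$,

$$|\langle u_j\circ g_m^k,u_j\rangle|\le\|P_{g_m}^ku_j\|<\tfrac12 .$$

By Baire's theorem, $\bigcap_jG_j$ is a dense $G_\delta$.

Suppose $f$ is not weakly mixing, and let $v\in H$ be a unit eigenvector. Its eigenvalue has modulus $1$, so $|\langle v\circ f^k,v\rangle|=1$ for all $k$. If $\|u_j-v\|<\frac14$, then $|\langle u_j\circ f^k,u_j\rangle|>\frac12$ for all $k$, so $f\notin G_j$. Hence every map in $\bigcap_jG_j$ is weakly mixing. ∎

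**Proof of A(ii).** The set $O=\{f\in\mathcal C: f(0),f(1)\in(0,1)\}$ is open. To see that it is dense, let $f\in\mathcal C$. Since $f^{-1}\{0,1\}$ is null, there are arbitrarily small $a\in(0,\frac12)$ with $f(a),f(1-a)\in(0,1)$. Define $\psi\in\mathcal C$ by

$$\psi(x)=|2x-a|\ \text{ on }[0,a],\qquad \psi(x)=x\ \text{ on }[a,1-a],\qquad\psi(1-x)=1-\psi(x).$$

Then $f\circ\psi\in O$ and $\rho(f,f\circ\psi)\le\omega_f(a)$.

It remains to show that every weakly mixing $f\in O$ is leo. Since $f$ is onto, it takes the values $0$ and $1$, necessarily at interior points. So $f([\delta,1-\delta])=I$ for some $\delta>0$.

Let $J$ be a nondegenerate interval. By weak mixing, the times $k$ at which $f^k(J)$ misses $[0,\delta]$ have density zero. The same holds for $[1-\delta,1]$. So some $f^k(J)$ meets both sets. Being an interval, it contains $[\delta,1-\delta]$, and hence $f^{k+1}(J)=I$. ∎

## 4. The other typical properties

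### Specification

A map $f$ has the *periodic specification property* if for every $\varepsilon\in(0,1)$ there is $N\ge1$ with the following property. Take any points $x_1,\dots,x_r$, any integers $0\le a_1\le b_1<\dots<a_r\le b_r$ with $a_{i+1}-b_i\ge N$, and any integer $p\ge b_r-a_1+N$. Then there is $y$ with $f^p(y)=y$ and

$$|f^k(y)-f^k(x_i)|\le\varepsilon\qquad(a_i\le k\le b_i,\ 1\le i\le r).$$

**Proof of A(iii).** Let $f\in\mathcal C$ be leo, and fix $n\ge2/\varepsilon$. Every interval $J$ of length $\varepsilon$ contains one of the finitely many $n$-cells. So there is $N$ such that $f^k(J)=I$ for all such $J$ and all $k\ge N$.

By (1), for each $i$ we can choose inductively closed intervals $J_k\ni f^k(x_i)$ of length $\varepsilon$, for $a_i\le k\le b_i$, with $f(J_k)\supset J_{k+1}$ for $k<b_i$. Across the gaps we have

$$f^{a_{i+1}-b_i}(J_{b_i})=I\supset J_{a_{i+1}},\qquad f^{p+a_1-b_r}(J_{b_r})=I\supset J_{a_1}.$$

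If the image of a closed interval covers another closed interval, then some closed subinterval is mapped exactly onto the latter. Pulling back around the loop, we obtain a closed interval $K\subset J_{a_1}$ with $f^p(K)=J_{a_1}$ and $f^{k-a_1}(K)\subset J_k$ at all the specified times $k$. By the intermediate value theorem, $f^p$ fixes some $z\in K$. Take $y$ on the periodic orbit of $z$ with $f^{a_1}(y)=z$. ∎

### Knot points

The next arguments need only one fold. The map $f\circ\varphi_{n,m}$ is within $\omega_f(1/n)$ of $f$, and it sends every lap of an $n$-cell $A$ onto $f(A)$.

**Proof of A(iv).** For an integer $r\ge1$, let $K_r(f)$ be the set of $x\in(0,1)$ such that, on each side of $x$ and at distance less than $1/r$, the quotient $(f(t)-f(x))/(t-x)$ takes a value above $r$ and a value below $-r$. These sets decrease in $r$, and their intersection is the set of knot points.

The condition $x\in K_r(f)$ is open in $(f,x)$. By Fatou's lemma, the set

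$$W_r=\{f:\lambda(K_r(f))>1-1/r\}$$

is therefore open. It suffices to show that it is dense.

Let $g=f\circ\varphi_{n,m}$ with $m>2r$. Suppose that $x$ lies in an $n$-cell $A$, outside its first and last laps, and that $g(x)$ is more than $2r/m$ away from both endpoints of $f(A)$. The two laps adjacent to a lap containing $x$ lie within $2/m$ of $x$. On each of them, $g$ takes both endpoint values of $f(A)$. Hence $x\in K_r(g)$.

Since $g$ preserves $\lambda$, the excluded points have measure at most $2/m+8nr/m$. So $g\in W_r$ for large $m$. ∎

**Proof of A(v)** (as in [BT]). Let $x$ be the leftmost point of $f^{-1}(y)$. Then $f-y$ has constant sign on $[0,x)$, so $x$ is not a knot point. Thus the non-knot points, typically a null set, are mapped onto $I$. ∎

### Topological entropy and dimensions

**Proof of A(vi) and of the upper box dimension in A(vii).** For $n\ge3$ put $m=3^n$ and $\delta=1/(nm)$. Let $Z_n$ be the open set of $f$ such that $|f(L)|>1/(2n)$ for every $nm$-cell $L$. By (1), $f\circ\varphi_{n,m}\in Z_n$ for every $f\in\mathcal C$. So each union $\bigcup_{n\ge N}Z_n$ is open and dense, and the typical map lies in infinitely many $Z_n$.

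Let $f\in Z_n$. Its graph meets at least $\delta^{-2}/(2n)$ squares of the $\delta$-grid. Since $\log(2n)/\log(1/\delta)\to0$, the typical graph has upper box dimension $2$.

Also, each $f(L)$ contains at least $m/4-2$ even-numbered $nm$-cells. So there are at least $(m/4-2)^{k-1}$ sequences $L_0,\dots,L_{k-1}$ of even-numbered cells with $f(L_i)\supset L_{i+1}$. Each sequence is followed by an orbit, and orbits following different sequences are at least $\delta$ apart at some time before $k$. Hence $h_{\rm top}(f)\ge\log(3^n/4-2)$, and the typical entropy is infinite. ∎

The next lemma, due to Bobok [Bo], is needed only for the rest of A(vii) and for B(c). We include a short proof.

**Lemma 2.** *Piecewise affine maps are dense in $\mathcal C$.*

*Proof.* Given $f\in\mathcal C$, choose a continuous piecewise affine $p:I\to I$ with nonzero slopes and $\rho(p,f)\le\varepsilon$. Its distribution function $F(y)=\lambda\{p\le y\}$ is continuous and piecewise affine. So $F\circ p$ is piecewise affine and uniformly distributed, that is, $F\circ p\in\mathcal C$. The inclusions

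$$\{f\le y-\varepsilon\}\subset\{p\le y\}\subset\{f\le y+\varepsilon\}$$

give $|F(y)-y|\le\varepsilon$ on $I$. Thus $\rho(F\circ p,f)\le2\varepsilon$. ∎

**End of the proof of A(vii).** If $g$ is $M$-Lipschitz and $\rho(f,g)<1/q$, then $(M+3)q$ squares of side $1/q$ suffice to cover the graph of $f$. So by Lemma 2, for each $r$ there is an open dense set of maps whose graph is covered by at most $q^{1+1/r}$ such squares for some $q\ge r$. The typical lower box dimension is therefore at most $1$. The Hausdorff dimension is no larger, and it is at least $1$ because the graph projects onto $I$. ∎

## 5. Proof of Theorem B

**Proof of B(a).** We repeat the proof of A(i) in the finer metric

$$d(f,g)=\rho(f,g)+\sum_j2^{-j}\|P_fu_j-P_gu_j\|.$$

Convergence in $d$ means uniform convergence of the maps together with strong convergence of their transfer operators.

The metric $d$ is complete. Indeed, a $d$-Cauchy sequence $(f_i)$ converges uniformly to some $f\in\mathcal C$, and each sequence $(P_{f_i}u_j)_i$ converges in norm. Its limit is $P_fu_j$, because for every $v\in H$,

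$$\langle v,P_{f_i}u_j\rangle=\langle v\circ f_i,u_j\rangle\to\langle v\circ f,u_j\rangle=\langle v,P_fu_j\rangle .$$

The sets $V_{j,r}=\{f:\|P_f^ku_j\|<1/r\text{ for some }k\}$ are $d$-open. They are also $d$-dense. For any $f$ and $n$, the maps $g_m$ of Lemma 1 lie in $V_{j,r}$ for large $m$, by (2), and

$$\limsup_{m\to\infty}d(f,g_m)\le\omega_f(2/n)+\sum_i2^{-i}\|u_i-E_nE_{n+1}u_i\|.$$

The right side tends to $0$ as $n\to\infty$, since $E_n$ tends strongly to the identity.

By Baire's theorem, $\bigcap_{j,r}V_{j,r}$ is $d$-dense, hence $\rho$-dense. Let $f$ belong to this set. Since $\|P_f^ku_j\|$ is nonincreasing in $k$, it tends to $0$ for each $j$. So $P_f^k\to0$ strongly, and $\langle u\circ f^k,v\rangle\to0$ for all $u,v\in H$. This is strong mixing. ∎

**Proof of B(b).** The sets

$$R_N=\Big\{f\in\mathcal C:\int_0^1(f^k(x)-x)^2\,dx<\frac1N\ \text{ for some }k\ge N\Big\}$$

are open. For a strongly mixing map the integral tends to $1/6$ as $k\to\infty$, so no such map lies in $\bigcap_N R_N$. It suffices to show that each $R_N$ is dense.

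Let $f\in\mathcal C$ and let $A_1,\dots,A_n$ be the $n$-cells. Hall's theorem says that finitely many finite sets have distinct representatives if, for every $s$, any $s$ of them together contain at least $s$ elements. The image of any $s$ cells has measure at least $s/n$, so it meets at least $s$ cells. Hence there are a permutation $\sigma$ and points $x_i\in A_i$ with $f(x_i)\in A_{\sigma(i)}$.

Fix $\eta\in(0,\frac12)$. On each $A_i$ we run through the path $f$ quickly, pausing at $x_i$ for a slow round trip of $A_{\sigma(i)}$. Precisely, write $A_i=[a,b]$ and put

$$s_i=a+\eta(x_i-a),\qquad t_i=b-\eta(b-x_i).$$

Define

$$g(x)=f\Big(a+\frac{x-a}\eta\Big)\ \text{ on }[a,s_i],\qquad g(x)=f\Big(b-\frac{b-x}\eta\Big)\ \text{ on }[t_i,b].$$

On $[s_i,t_i]$, which has length $(1-\eta)/n$, let $g$ move at constant speed from $f(x_i)$ up to the top of $A_{\sigma(i)}$, down to its bottom, and back up to $f(x_i)$.

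The map $g$ is continuous, and $\rho(f,g)\le\omega_f(1/n)+1/n$. The fast pieces push Lebesgue measure forward to $\eta f_*\lambda=\eta\lambda$. The round trips push it forward to $(1-\eta)\lambda$, because $\sigma$ is a permutation. So $g\in\mathcal C$.

Put $k=N\cdot n!$, so that $\sigma^k$ is the identity. Outside a set of measure at most $k\eta$, the points $x,g(x),\dots,g^{k-1}(x)$ all lie in $\bigcup_i(s_i,t_i)$. Such an orbit follows $\sigma$, so $g^k(x)$ lies in the same cell as $x$. Therefore

$$\int_0^1(g^k(x)-x)^2\,dx\le n^{-2}+k\eta .$$

Taking $n$ large and then $\eta$ small gives $g\in R_N$ as close to $f$ as desired. ∎

**Proof of B(c).** We use Rokhlin's entropy formula [PU] in the following form. Suppose $g\in\mathcal C$ is affine on each of countably many nonoverlapping intervals of total length $1$. Then $h_\lambda(g)\ge\int\log|g'|$. Equality holds if there are finitely many intervals and all slopes have modulus greater than $1$.

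By Lemma 2 it suffices to approximate a piecewise affine $f$. By (1), $|f'|\ge1$. In the preceding construction, change the speeds of each round trip so that it rises with slope $1/(1-2\eta)$ and falls with slope $-1/\eta$. The trip still has duration $(1-\eta)/n$ and still covers its cell uniformly. So $g\in\mathcal C$, the distance bound is unchanged, and

$$h_\lambda(g)=\eta\int\log|f'|-2\eta\log\eta-(1-2\eta)\log(1-2\eta).$$

This tends to $0$ with $\eta$. Fix $\eta$ so that $h_\lambda(g)<c$.

For a countably piecewise affine $\varphi\in\mathcal C$, the chain rule and the invariance of $\lambda$ give

$$\int\log|(g\circ\varphi)'|=h_\lambda(g)+\int\log|\varphi'| .$$

If $c<\infty$, let $\varphi$ fold every cell of a fine grid into an odd number $m\ge3$ of laps, of relative lengths $\tau_1,\dots,\tau_m>0$. Then $\int\log|\varphi'|=-\sum\tau_i\log\tau_i$, which can be any positive number. Choose it to be $c-h_\lambda(g)$.

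If $c=\infty$, let $\varphi$ fold $[2^{-j-1},2^{-j}]$ into $3^{2^j}$ equal laps for each $j\ge j_0$, and let it be the identity elsewhere. Then $\int\log|\varphi'|=\infty$.

In both cases $h_\lambda(g\circ\varphi)=c$, and $\varphi$ can be taken arbitrarily close to the identity. ∎

## References

[BM] M. Barge, J. Martin, *Dense periodicity on the interval*, Proc. Amer. Math. Soc. 94 (1985).

[Bl] A. M. Blokh, *The "spectral" decomposition for one-dimensional maps*, Dynamics Reported 4 (1995).

[Bo] J. Bobok, *On non-differentiable measure-preserving functions*, Real Anal. Exchange 16 (1990/91).

[BT] J. Bobok, S. Troubetzkoy, *Typical properties of interval maps preserving the Lebesgue measure*, Nonlinearity 33 (2020); arXiv:1906.07558.

[D] J. Bobok, J. Činč, P. Oprocha, S. Troubetzkoy, *Interval maps with dense periodicity*, arXiv:2402.05638.

[R] J. Bobok, J. Činč, P. Oprocha, S. Troubetzkoy, *Are generic dynamical properties stable under composition with rotations?*, arXiv:2207.07186.

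[S] J. Bobok, J. Činč, P. Oprocha, S. Troubetzkoy, *Continuous Lebesgue measure-preserving maps on one-dimensional manifolds: a survey*, arXiv:2303.17873.

[Br] J. R. Brown, *Approximation theorems for Markov operators*, Pacific J. Math. 16 (1966), 13–23.

[EW] M. Einsiedler, T. Ward, *Ergodic Theory with a View towards Number Theory*, Springer, 2011.

[H] P. R. Halmos, *In general a measure preserving transformation is mixing*, Ann. of Math. 45 (1944).

[L] P. D. Lax, *Approximation of measure preserving transformations*, Comm. Pure Appl. Math. 24 (1971).

[PU] F. Przytycki, M. Urbański, *Conformal Fractals: Ergodic Theory Methods*, Cambridge University Press, 2010.

[Ro] V. A. Rokhlin, *A "general" measure-preserving transformation is not mixing*, Dokl. Akad. Nauk SSSR 60 (1948).

[SW] J. Schmeling, R. Winkler, *Typical dimension of the graph of certain functions*, Monatsh. Math. 119 (1995).
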